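# Global solvability of the non-holonomic deformations of the family of Nonlinear Schrödinger equations and the growth of their mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-holonomic deformation adds a pole of order $N$ to the temporal Lax matrix of a flow of degree $n$. We solve the deformed focusing AKNS and Manakov hierarchies and the deformed derivative NLS hierarchies of Kaup–Newell, Chen–Lee–Liu, Gerdjikov–Ivanov and Kundu. In the first part, all smooth solutions are constructed, for every $n$ and $N$, from undeformed solutions and free functions of time. In the second part, the initial field and the values of the deforming functions at $x=0$ are prescribed. If $(n-3)(N-2)\le 6$, the solutions of this problem are in bijection with those of the undeformed Cauchy problem, on the same time interval. No smallness, decay or spectral assumption is made. In the last part we show that, for generic data, the mass of the deformed scalar AKNS flows is not conserved. It obeys an exact growth law if $N=1$. If $N\ge2$ it becomes infinite at once, and its part in $[-X,X]$ is of exact order $X^{(N-1)/(N+1)}$.

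**Keywords and Keyphrases.** Non-holonomic deformation, Nonlinear Schrödinger equation, Adler–Kostant–Symes scheme, Tu methodology, Birkhoff factorization, global existence.

## 1 Introduction

Many integrable equations are flatness conditions for a Lax pair $(U,V)$. The non-holonomic deformation (NHD) keeps $U$ and adds to $V$ a term $G$ with a pole at $\lambda=0$. The coefficients of $G$ act as sources, and they are tied to the field by differential constraints. Throughout, $n$ is the degree of $V$ in $\lambda$ and $N$ is the order of the pole.

Guha and Mukherjee [1] obtained the Nonlinear Schrödinger (NLS) family from the Adler–Kostant–Symes (AKS) scheme and from the Tu methodology, and constructed its deformations. Their results are algebraic and consist of equations and Lax pairs. They left open the deformation of the general derivative NLS (DNLS) hierarchy, and they did not resolve the Chen–Lee–Liu constraints.

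Here we ask whether the deformed systems have solutions, how many, and for how long. The constraints are linear ordinary differential equations in $x$. The natural data are therefore the field at $t=0$ and the value of $G$ at $x=0$. We prove the following for the focusing AKNS hierarchies and for the whole DNLS family.

1. For all $n$ and $N$, every smooth solution is a dressing of a unique undeformed solution with the same initial data (Theorem 4.2).
2. If $(n-3)(N-2)\le6$, each undeformed solution and each choice of $G|_{x=0}$ produce exactly one deformed solution, and it lives as long as the undeformed one (Theorem 5.1). This is the main result. It covers the NLS and complex mKdV equations for every $N$, every flow of each hierarchy for $N\le2$, and the DNLS equations for $N\le8$.
3. In the scalar AKNS case, generic data violate the conservation of mass in a way that we determine sharply (Theorem 7.1).

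### 1.1 History of the factorization method

Krichever [2] split solutions of the sine-Gordon equation into two functions of one variable, by analogy with d'Alembert's formula. Brander and Dorfmeister [3] extended the splitting to flat connections that are Laurent polynomials in $\lambda$. Following work of Terng and Uhlenbeck [4], Brander [5] proved that the Birkhoff factorization is global for compact real forms. Section 4 applies these ideas to the NHD, and the splitting mechanism there is theirs.

The splitting does not solve the problem with $G|_{x=0}$ prescribed. Its free functions are related to $G|_{x=0}$ by a nonlinear evolution on the loop group, which might blow up. Excluding this is the main new step.

### 1.2 Background of the NHD formalism

The subject began with the KdV6 equation [6] and its interpretation by Kupershmidt [7]. Its Hamiltonian structure was established in [8]. Kundu constructed deformations of all orders for the AKNS and Kaup–Newell families, together with their solitons [9, 10]; see also [11]. Recent work treats positive and negative flows by Riemann–Hilbert–Birkhoff decomposition and produces further explicit solutions [12, 13]. Gerdjikov, Grahovski and Ivanov [14] observed that some solutions of KdV6 are inaccessible to inverse scattering.

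The rigorous Cauchy theory known to us concerns systems without the dispersive term, such as the Maxwell–Bloch equations [15, 16]. We know of no earlier existence theorem for the deformed hierarchies with arbitrary data.

The NHD is often said to preserve all charges of the original equation [11]. Theorem 7.1 shows that this fails for the mass. For a zero undeformed solution and a constant free function, its first part reduces to the computation by Bilman and Miller [17] of the $L^2$ norm of the rogue waves of infinite order.

### 1.3 Organization

Section 2 describes the loop group and Section 3 the hierarchies. Section 4 gives the general solution, and Section 5 treats the initial-boundary value problem. Section 6 contains examples, Section 7 the mass law, and Section 8 some open questions.

## 2 Adler–Kostant–Symes scheme on the loop group

Let $J=\mathrm{diag}(\mathbf 1_k,-\mathbf 1_l)$ and $A=-iJ$, so that $A^2=-\mathbf 1$. An index $p$ distinguishes two families. For the AKNS family, $p=1$ and $k,l\ge1$ are arbitrary. For the DNLS family, $p=2$ and $J=\sigma_3$. We use the operator norm and put $g^*(\lambda)=g(\bar\lambda)^\dagger$.

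**Definition 2.1.** Let $\mathcal H$ be the group of holomorphic matrix functions $g$ on $\mathbb C\setminus\{0\}$ with $g^*g=\mathbf 1$. For $p=2$ we also require the twisting $g(-\lambda)=Jg(\lambda)J$. The subgroup $\mathcal H_+$ consists of the entire elements. The subgroup $\mathcal H_-$ consists of the elements $W=\mathbf 1+W_1\lambda^{-1}+\cdots$ that are holomorphic at $\infty$.

A Laurent series $X$ is *admissible* if $X^*=-X$ and, for $p=2$, it is twisted. We write $\pi_+$, $\pi_-$, $\pi_0$ for the projections onto the non-negative powers, the negative powers and the constant term. The AKS splitting $\pi_++\pi_-$ integrates globally.

**Theorem 2.2** (Brander [5])**.** *Every $g\in\mathcal H$ factors uniquely as $g=g_-g_+$, and uniquely as $g=h_+h_-$, with $g_\pm,h_\pm\in\mathcal H_\pm$. If $g$ depends smoothly on parameters, so do the factors.*

This is Theorem 1 of [5] on the unit circle, whose proof treats the unitary group first. The factors extend to $\mathbb C\setminus\{0\}$ because $g$ does. They inherit the twisting by uniqueness.

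We measure loops by
$$L_r(g)=\max_{|\lambda|=r}\log\|g(\lambda)\|\ \ge0 .$$
Clearly $L_r(gh)\le L_r(g)+L_r(h)$, and $L_r(g^{-1})=L_r(g)$ because $g^{-1}=g^*$.

**Lemma 2.3.** *For $g_\pm\in\mathcal H_\pm$ and $0<r\le R$,*
$$L_r(g_+)\le \frac{2r}{R}L_R(g_+),\qquad L_R(g_-)\le\frac{2r}{R}L_r(g_-).$$

*Proof.* The function $\log\|g_+\|$ is subharmonic and vanishes on the real axis. In each half of the disc $|\lambda|<R$ it is therefore at most
$$L_R(g_+)\,\frac2\pi\Big|\arg\frac{R+\lambda}{R-\lambda}\Big|.$$
On $|\lambda|=r$ the argument has modulus at most $2\arctan(r/R)$. This proves the first inequality. The second follows on replacing $\lambda$ by $1/\lambda$. ∎

## 3 Tu methodology and the NLS family

### 3.1 The hierarchies

Let $q$ be a $k\times l$ matrix function, let $\beta\in\mathbb R$, and put
$$Q=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix},\qquad U[Q]=\begin{cases}\lambda A+Q,&p=1,\\ \lambda^2A+\lambda Q+\beta AQ^2,&p=2.\end{cases}$$
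Set $\kappa=0$ if $p=1$, and $\kappa=2\beta-1$ if $p=2$.

Tu's recursion [18] solves
$$Z_x=[U,Z],\qquad Z^2=-\mathbf 1,\qquad Z=A+\sum_{j\ge1}Z_j\lambda^{-j}.\tag{3.1}$$
A solution $Z[Q]$ with differential polynomial coefficients exists by formal diagonalization [19]. It is unique: the first equation gives $[A,Z_j]$, and the second gives $AZ_j+Z_jA$, in terms of earlier coefficients. By uniqueness $Z$ is admissible.

One finds $Z_1=Q$. For $p=2$ one also has $Z_2=\frac12AQ^2$ and $\operatorname{tr}Z=0$. Thus $U=\pi_+(\lambda^pZ)$ when $\kappa=0$.

Fix a real polynomial $\omega$ of degree $n\ge2$, which is even if $p=2$, and put
$$V[Q]=\pi_+(\omega Z)+\kappa\,\pi_0(\omega Z).$$
The undeformed equation is $U_t-V_x+[U,V]=0$.

For $p=1$, the choice $\omega=\lambda^2$ gives the focusing NLS and Manakov equations $q_t=\frac i2q_{xx}+iqq^\dagger q$. The choice $\omega=\lambda^3$ gives the complex mKdV equation. For $p=2$ and $\omega=2\lambda^4$ one gets Kundu's equation
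$$q_t=iq_{xx}+(4\beta-1)q^2\bar q_x+2(2\beta-1)|q|^2q_x+i\beta(4\beta-1)|q|^4q .\tag{3.2}$$
The values $\beta=0,\frac14,\frac12$ give the Kaup–Newell, Chen–Lee–Liu and Gerdjikov–Ivanov equations. For $p=2$ the opposite reduction $Q=Q^\dagger$ is brought to ours by $\lambda\to i\lambda$, $x\to-x$, so both signs are covered.

### 3.2 The deformed systems

Let $I$ be an open interval containing $0$, and let $N\ge1$.

**Definition 3.1.** A *solution of order $N$* is a pair $(Q,G)$, smooth on $\mathbb R\times I$, such that
$$U_t-(V+G)_x+[U,V+G]=0,\qquad G=\sum_{j=0}^NG^{(j)}\lambda^{-j}.\tag{3.3}$$
Here $G$ is admissible, $G^{(0)}=0$ for $p=1$, and $G^{(0)}\in\mathbb RA$ for $p=2$. The solution is *undeformed* if $G=0$. It is *standard* if $\kappa=0$ and $G^{(0)}=0$.

For $p=1$, equation (3.3) adds the source $-[A,G^{(1)}]$ to $Q_t$ and imposes the constraints
$$G^{(j)}_x=[Q,G^{(j)}]+[A,G^{(j+1)}],\qquad G^{(N+1)}=0 .$$
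Up to constant factors in $G$, these systems and the case $p=2$, $\beta=0$ are real forms of the deformed hierarchies of [1].

### 3.3 The Derivative NLS equations: reduction to standard form

We extend Kundu's gauge transformation [20] to the deformed systems.

**Lemma 3.2.** *Let $p=2$. For a solution $(Q,G)$ define a real function $\theta$ by*
$$\theta_x=-\tfrac\kappa2|q|^2,\qquad \theta_tA=\kappa\pi_0(\omega Z)+G^{(0)}\ \text{ on }x=0,\qquad\theta(0,0)=0,$$
*and put*
$$Q^\flat=e^{-\theta A}Qe^{\theta A},\qquad G^\flat=e^{-\theta A}\pi_-(G)e^{\theta A}.$$
*This defines a bijection from the solutions with parameter $\beta$ onto the pairs consisting of a standard solution $(Q^\flat,G^\flat)$ and a smooth function $\theta(0,\cdot)$ vanishing at $t=0$. Moreover, $G=0$ if and only if $G^\flat=0$ and $G^{(0)}|_{x=0}=0$.*

*Proof.* The gauge transformation $e^{-\theta A}$ takes $U$ to $U[Q^\flat]$ with $\beta=\frac12$. It conjugates $Z$ and fixes the diagonal matrix $\pi_0(\omega Z)$. We drop the superscript $\flat$. The new temporal matrix is $\pi_+(\omega Z)+D+G$, where $D$ is diagonal and vanishes on $x=0$.

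Write this matrix as $\omega Z+Y$, with $Y=D+Y_1\lambda^{-1}+\cdots$, and let $S=\frac12AQ^2$. By (3.1), flatness reads $U_t-Y_x+[U,Y]=0$. The coefficients of $\lambda^1$ and $\lambda^0$ give
$$Q_t=-2AY_1-[Q,D],\qquad D_x=S_t+[Q,Y_1].$$
Since $Q^2$ is scalar and $AQA=Q$, the first identity gives $S_t=-[Q,Y_1]$. Hence $D_x=0$, so $D=0$ and the new solution is standard.

Conversely, a standard solution and the function $\theta(0,\cdot)$ determine $\theta$. The inverse transformation then gives a solution with $G^{(0)}=\theta_tA-\kappa\pi_0(\omega Z)$.

Finally let $G^\flat=0$, so that $Y=-\pi_-(\omega Z)$. By (3.1), $S_t=-[Q,Y_1]=\partial_x\pi_0(\omega Z)$. As $\theta_xA=\kappa S$, we get $G^{(0)}_x=0$. ∎

## 4 The general solution of the non-holonomic deformation

In this section $\kappa=0$ and the solutions are standard. The *frame* of a solution is defined by
$$\Psi_x=U\Psi,\qquad \Psi_t=(V+G)\Psi,\qquad \Psi(0,0)=\mathbf 1 .$$
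It takes values in $\mathcal H$, and in $\mathcal H_+$ if $G=0$.

**Lemma 4.1.** *Let $W:\mathbb R\times I\to\mathcal H_-$ be smooth, and suppose that $\hat U=WU[Q]W^{-1}+W_xW^{-1}$ has no negative powers of $\lambda$. Then $\hat U=U[\hat Q]$ with $\hat Q=Q+[W_1,A]$. Moreover, $\pi_+(WXW^{-1})=V[\hat Q]$ whenever $\pi_+X=V[Q]$.*

*Proof.* The admissible series $\hat Z=WZW^{-1}$ satisfies $\hat Z_x=[\hat U,\hat Z]$ and $\hat Z^2=-\mathbf 1$. The projection $\pi_+(WXW^{-1})$ depends only on $\pi_+X$. Hence $\hat U=\pi_+(\lambda^p\hat Z)$.

The identity $\hat Z^2=-\mathbf 1$ shows that $\hat Q=\hat Z_1$ anticommutes with $A$. For $p=2$ it also gives $\hat Z_2=\frac12A\hat Q^2$. Thus $\hat U=U[\hat Q]$. Uniqueness in (3.1) gives $\hat Z=Z[\hat Q]$, and the last claim follows. ∎

**Theorem 4.2.** *Let $n$ and $N$ be arbitrary. Factor the frame of a standard solution $(Q,G)$ as*
$$\Psi=W\tilde\Psi=\Phi_+\Phi_-,\qquad W,\Phi_-\in\mathcal H_-,\quad\tilde\Psi,\Phi_+\in\mathcal H_+.\tag{4.1}$$
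*Then $\tilde\Psi$ is the frame of an undeformed solution $\tilde Q$ with $\tilde Q(x,0)=Q(x,0)$. The factor $\Phi_-$ depends only on $t$ and $\lambda$, and*
$$\eta=\partial_t\Phi_-\,\Phi_-^{-1}=\sum_{j=1}^N\eta_j(t)\lambda^{-j}.$$
*The map $(Q,G)\mapsto(\tilde Q,\eta)$ is a bijection onto the pairs consisting of an undeformed solution and a smooth admissible $\eta$ of this form. Its inverse is given by*
$$Q=\tilde Q+[W_1,A],\qquad G=\pi_-(\Phi_+\eta\Phi_+^{-1}).$$

*Proof.* The logarithmic derivatives of $\tilde\Psi=W^{-1}\Psi$ are entire. Lemma 4.1, applied to $W^{-1}$, identifies them with $U[\tilde Q]$ and $V[\tilde Q]$. Since $\Psi(x,0)$ is entire, $W(x,0)=\mathbf 1$, and the initial data agree. Differentiating $\Psi=\Phi_+\Phi_-$ and applying $\pi_-$ gives
$$\partial_x\Phi_-=0,\qquad \eta=\pi_-(\Phi_+^{-1}G\Phi_+).$$

Conversely, let $(\tilde Q,\eta)$ be given. Solve $\partial_t\Phi_-=\eta\Phi_-$ with $\Phi_-(0)=\mathbf 1$. By Theorem 2.2 we may write $\Phi_-\tilde\Psi^{-1}=\Phi_+^{-1}W$, and we define $\Psi$ by (4.1).

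Then $\Psi_x\Psi^{-1}=\partial_x\Phi_+\Phi_+^{-1}$ is entire. By Lemma 4.1 it equals $U[Q]$, and $\pi_+(\Psi_t\Psi^{-1})=V[Q]$. Also $\pi_-(\Psi_t\Psi^{-1})=\pi_-(\Phi_+\eta\Phi_+^{-1})$, which has a pole of order at most $N$. So $\Psi$ is the frame of a standard solution. The two constructions are mutually inverse because the factorizations are unique. ∎

We call $\tilde Q$ the *undeformed part* of the solution. For a non-standard solution we pass to $Q^\flat$, take its undeformed part, and return by Lemma 3.2 with $G^{(0)}=0$. The initial data are again preserved. This resolves the constraints for every $\beta$, including the Chen–Lee–Liu case.

**Remark 4.3.** For $p=1$ the focusing sign is essential. For the defocusing NLS equation take $\tilde Q=0$ and $\eta=\Xi/\lambda$, where $\Xi=i\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$. Since $\Xi^2=0$ and $\Xi A\Xi=2\Xi$, the factorization gives
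$$W=\mathbf 1+\frac{t\,\Xi}{(1-2tx)\lambda},\qquad q=\frac{2t}{2tx-1}.$$
This solution is singular for every $t\ne0$.

## 5 The initial-boundary value problem

We now allow any $\beta$. Let $\Gamma(t,\lambda)=\sum_{j=0}^N\Gamma^{(j)}(t)\lambda^{-j}$ be smooth on $I$ and of the form required of $G$ in Definition 3.1.

**Theorem 5.1.** *Suppose that*
$$(n-3)(N-2)\le6.\tag{5.1}$$
*For every undeformed solution $\tilde Q$ on $\mathbb R\times I$ there is exactly one solution $(Q,G)$ of order $N$ on $\mathbb R\times I$ with undeformed part $\tilde Q$ and $G|_{x=0}=\Gamma$. Consequently, the solutions of (3.3) with*
$$Q(x,0)=Q_0(x),\qquad G(0,t,\lambda)=\Gamma(t,\lambda)$$
*are in bijection with the undeformed solutions with initial data $Q_0$.*

*Without (5.1), uniqueness still holds, and the solution exists on $\mathbb R\times I'$ for some open interval $I'\ni0$.*

### 5.1 Reduction to an equation on the loop group

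Pass to the standard form. Let $P(t)=\tilde\Psi(0,t)$ and $B=P'P^{-1}$. Then $B$ is a polynomial of degree $n$ in $\lambda$, and its leading coefficient is that of $\omega A$.

Given a solution, restrict $W$ and $\theta$ to $x=0$, with $\theta=0$ if $p=1$. Put $\Gamma_\theta=e^{-\theta A}\pi_-(\Gamma)e^{\theta A}$. The loop $E=WP$ is the frame on $x=0$, so $E'E^{-1}=V+\Gamma_\theta$. Taking projections gives
$$W'=\big(\Gamma_\theta-\pi_-(WBW^*)\big)W,\qquad\theta'A=\kappa\pi_0(WBW^*)+\Gamma^{(0)},\tag{5.2}$$
with $W(0)=\mathbf 1$ and $\theta(0)=0$.

Conversely, let $(W,\theta)$ solve (5.2) with $W\in\mathcal H_-$. Factor $WP=\Phi_+\Phi_-$ and put
$$\eta=\Phi_-'\Phi_-^{-1}=\pi_-(\Phi_+^{-1}\Gamma_\theta\Phi_+).$$
The standard solution attached to $(\tilde Q,\eta)$ by Theorem 4.2 has frame $WP$ on $x=0$. So its boundary value is $\Gamma_\theta$, and Lemma 3.2 turns it into the required solution. Since $(W,\theta)$ determines $\eta$, the theorem reduces to existence and uniqueness for (5.2).

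Consider (5.2) for series $W=\mathbf 1+\sum_{j\ge1}W_j\lambda^{-j}$ with $\sum\|W_j\|<\infty$, twisted if $p=2$. The vector field is smooth on this Banach space, so there is a unique local solution. The factor multiplying $W$ is admissible, so $W^*W=\mathbf 1$ is preserved. The first equation therefore also reads
$$W'=\big(\pi_+(WBW^{-1})+\Gamma_\theta\big)W-WB.\tag{5.3}$$

Equation (5.3) has two consequences. First, $E=WP$ solves a linear equation whose coefficient is a Laurent polynomial. Hence $E\in\mathcal H$ and $W\in\mathcal H_-$. Second, $\pi_+(WBW^{-1})$ involves only $W_1,\dots,W_n$. By Gronwall's inequality, the solution continues as long as these $n$ matrices stay bounded.

This proves the last statement of Theorem 5.1.

### 5.2 The a priori estimate

The length of the time interval in the next proposition is independent of the lower coefficients of $P'P^{-1}$. This is what allows us to iterate it.

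**Proposition 5.2.** *Assume (5.1). Let $b,\gamma\ge1$ and $c=\min\{(e^2N\gamma)^{-1},(8^nb)^{-1}\}$. Let $W(t)\in\mathcal H_-$ and $P(t)\in\mathcal H_+$ be smooth on $[t_0,t_1)$, where $t_1-t_0\le c/8$. Suppose that $W(t_0)=P(t_0)=\mathbf 1$, put $E=WP$, and assume the following.*

*(a) $P'P^{-1}$ is a polynomial of degree at most $n$ with bounded coefficients, and its coefficient of $\lambda^n$ has norm at most $b-1$.*

*(b) $\|\pi_-(E'E^{-1})\|\le\gamma|\lambda|^{-N}$ for $0<|\lambda|\le1$.*

*Then every coefficient $W_j$ is bounded on $[t_0,t_1)$.*

*Proof.* Put $a=(N+1)/(n-1)$. Condition (5.1) is equivalent to $N\le2+2a$. For $0<\varepsilon<1$ define
$$M=\varepsilon^{-N},\qquad\delta=c\,\varepsilon^N,\qquad R=8\varepsilon^{-a},\qquad\rho=\frac{2\varepsilon}R=\frac{\varepsilon^{1+a}}4 .$$
Then
$$\rho^2\le\rho^2M\le\tfrac1{16},\qquad b\rho R^n\delta=\tfrac14\,8^nbc\le\tfrac14.\tag{5.4}$$
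By (a), we can fix $\varepsilon$ so small that $\|P'P^{-1}\|\le bR^n$ on $|\lambda|=R$ and $2+\sup_tL_1(P(t))\le M/4$.

Suppose that $L_\varepsilon(W)\le M$ on $[t_0,t_*]$. We show that then $L_\varepsilon(W)\le M/2$ on this interval.

Take $s\le t$ in the interval with $t-s\le\delta$. We have
$$E(t)E(s)^{-1}=W(t)\,P(t)P(s)^{-1}\,W(s)^{-1}.$$
Lemma 2.3, applied to $W(t)$ and $W(s)$, gives a bound on the large circle:
$$L_R\big(E(t)E(s)^{-1}\big)\le2\rho M+bR^n\delta .\tag{5.5}$$

Next use the opposite factorization $E(t)E(s)^{-1}=F_+F_-$, with $s$ fixed. Both factors equal $\mathbf 1$ at $t=s$, and
$$\partial_tF_-=\pi_-\big(F_+^{-1}\,\pi_-(E'E^{-1})\,F_+\big)F_- .$$
Suppose that $L_\varepsilon(F_+)\le1$ on $[s,t]$. The outer projection has at most $N$ terms. By (b) and Cauchy's estimate, each has norm at most $e^2\gamma M$ on $|\lambda|=\varepsilon$. Hence
$$L_\varepsilon(F_-)\le Ne^2\gamma M\delta\le1,$$
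and Lemma 2.3 gives $L_R(F_-)\le\rho$.

Now apply Lemma 2.3 to $F_+=E(t)E(s)^{-1}F_-^{-1}$. With (5.4) and (5.5) we get
$$L_\varepsilon(F_+)\le\rho\,L_R(F_+)\le\rho\,(2\rho M+bR^n\delta+\rho)\le\tfrac18+\tfrac14+\tfrac1{16}<1 .$$
By continuity in $t$, the assumption $L_\varepsilon(F_+)\le1$ therefore holds throughout the step. We conclude that
$$L_\varepsilon\big(E(t)E(s)^{-1}\big)\le2\qquad\text{whenever }0\le t-s\le\delta.$$

At most $c/(8\delta)+1=M/8+1$ such steps cover $[t_0,t_*]$. Since $W=EP^{-1}$ and $L_\varepsilon(P)\le L_1(P)$,
$$L_\varepsilon(W)\le\frac M4+2+L_1(P)\le\frac M2 .$$
As $L_\varepsilon(W(t_0))=0$, continuity gives $L_\varepsilon(W)\le M$ on all of $[t_0,t_1)$. Cauchy's estimate then yields $\|W_j\|\le\varepsilon^je^M$. ∎

### 5.3 End of the proof of Theorem 5.1

Suppose that the solution of (5.2) ceases to exist at a time $t_1>0$ in $I$. Let $b-1$ be the modulus of the leading coefficient of $\omega$. Choose $\gamma\ge1$ with $\sum_{j\ge1}\|\Gamma^{(j)}\|\le\gamma$ on $[0,t_1]$. Take $t_0\in[0,t_1)$ with $t_1-t_0\le c/8$.

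For all $t\in I$, factor
$$P(t)E(t_0)^{-1}=Y(t)^{-1}\hat P(t),\qquad Y\in\mathcal H_-,\quad\hat P\in\mathcal H_+ .$$
Both factors are smooth on $I$. Moreover $Y(t_0)=W(t_0)$ and $\hat P(t_0)=\mathbf 1$. The polynomial $\hat P'\hat P^{-1}=\pi_+(YBY^{-1})$ has the same leading coefficient as $B$.

Put $\hat W=WY^{-1}$. Then $\hat W(t_0)=\mathbf 1$ and $\hat W\hat P=E(t)E(t_0)^{-1}$. The negative part of the logarithmic derivative of this product is $\Gamma_\theta$. It satisfies (b), whatever $\theta$ is, because $e^{\theta A}$ is unitary.

Proposition 5.2 bounds the coefficients of $\hat W$, and hence those of $W=\hat WY$, on $[t_0,t_1)$. So the solution continues beyond $t_1$, a contradiction. Negative times are treated in the same way. ∎

## 6 Examples

Theorem 5.1 accepts any smooth undeformed solution, whether or not it decays. We record its consequences for data in $H^\infty(\mathbb R)=\bigcap_sH^s(\mathbb R)$.

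### 6.1 NHD of the scalar AKNS flows and of the NLS equation

Let $p=k=l=1$, and let $G$ be traceless, so that $\det W=1$. Write $G^{(N)}=iH$, where $H$ is Hermitian and $H_x=[Q,H]$. Put
$$\tau(t)=\Big|\int_0^t\|H(0,s)\|\,ds\Big|,\qquad (W_1)_{11}=i\alpha,\qquad\langle x\rangle=1+|x| .$$
For $\omega=\lambda^2$ and $N=1$ the system is
$$q_t=\tfrac i2q_{xx}+i|q|^2q-2H_{12},\qquad H_x=[Q,H].\tag{6.1}$$

Let $\mathcal X$ be the class of smooth $q$ for which $\|q(t)\|_{L^2}$ and all $\|\partial_x^jq(t)\|_{L^\infty}$, $j\ge0$, are locally bounded in $t$. By interpolation, such a function and all its $x$-derivatives tend to zero as $|x|\to\infty$.

**Lemma 6.1.** *Every solution satisfies*
$$|q|^2-|\tilde q|^2=-2\alpha_x.\tag{6.2}$$
*Locally uniformly in $t$,*
$$\|W_1\|\le C\langle x\rangle^{\frac{N-1}{N+1}},\qquad L_r(W)\le\frac Cr\langle x\rangle^{\frac{N-1}{N+1}}\quad\text{for } r\ge\langle x\rangle^{-\frac1{N+1}}.\tag{6.3}$$
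*If $N=1$, then $\|W\|\le e^{\tau|\operatorname{Im}\lambda^{-1}|}$ and $|\alpha|\le\tau$, and $q\in\mathcal X$ if and only if $\tilde q\in\mathcal X$.*

*Proof.* The equation $W_x=UW-W\tilde U$ gives
$$q-\tilde q=2i(W_1)_{12},\qquad\partial_xW_j=[A,W_{j+1}]+QW_j-W_j\tilde Q.\tag{6.4}$$
The matrix $W_1$ is skew-Hermitian, so the $(1,1)$ entry of the equation with $j=1$ is (6.2).

Let $F(x)=\Psi(x,t)\Psi(0,t)^{-1}$, and define $\tilde F$ likewise. The Hermitian part of $U$ is $(\operatorname{Im}\lambda)\sigma_3$. So these matrices and their inverses have norm at most $e^{|x\operatorname{Im}\lambda|}$. Now
$$W(x,t)=F(x)\,\Psi(0,t)\tilde\Psi(0,t)^{-1}\tilde F(x)^{-1},$$
and hence $L_r(W)\le2r|x|+Cr^{-N}$ for $r\le1$. Take $r=\langle x\rangle^{-1/(N+1)}$ and apply Lemma 2.3. This gives the second bound in (6.3). Cauchy's estimate on the circle of radius $\langle x\rangle^{(N-1)/(N+1)}$ gives the first.

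If $N=1$, the same formula shows that $W$ is an entire function of $z=1/\lambda$ of exponential type at most $\tau$. It is unitary for real $z$. The Phragmén–Lindelöf principle gives $\|W\|\le e^{\tau|\operatorname{Im}z|}$. Letting $z\to0$ along the imaginary axis gives $\|W_1\|\le\tau$.

In particular all $W_j$ are bounded in $x$. By induction in (6.4), $q$ has bounded derivatives of all orders exactly when $\tilde q$ has. By (6.2), the two masses differ by at most $4\tau$. ∎

**Corollary 6.2.** *Let $q_0\in H^\infty(\mathbb R)$. For every $N$ and every smooth traceless $\Gamma$, the deformed focusing NLS equation has a smooth solution on $\mathbb R^2$ with these data. For the system (6.1) there is exactly one such solution with $q\in\mathcal X$.*

*Proof.* The cubic NLS equation has a global solution that is continuous with values in $H^\infty$ [21]. It is the only solution in $\mathcal X$, by Duhamel's formula and Gronwall's inequality in $L^2$. Apply Theorem 5.1 and Lemma 6.1. ∎

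### 6.2 NHD of the Derivative NLS equations

**Corollary 6.3.** *Let $\beta\in\mathbb R$, $N\le8$ and $q_0\in H^\infty(\mathbb R)$. For every smooth $\Gamma$, the deformation of (3.2) has a smooth solution on $\mathbb R^2$ with these data.*

*Proof.* Bahouri and Perelman [22] proved that the Kaup–Newell equation is globally well posed in $H^{1/2}(\mathbb R)$ for data of any size, and higher regularity persists. Lemma 3.2 transfers the smooth solutions to every $\beta$. Apply Theorem 5.1 with $n=4$. ∎

For $\beta=0$ and $N=2$ this gives global solutions of the generalized Lenells–Fokas system of [1, Section 6.3], under either reduction and with arbitrary smooth time-dependent coefficients.

## 7 The mass of the deformed flows

We keep the setting of Section 6.1, with arbitrary $\omega$ and $N$. The conserved densities $\varrho_j$ of the hierarchy are defined by $q\mathcal R=\sum_{j\ge1}\varrho_j\lambda^{-j}$. Here $\mathcal R=O(\lambda^{-1})$ is the formal solution of
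$$\mathcal R_x=-\bar q+2i\lambda\mathcal R-q\mathcal R^2 .$$
In particular $\varrho_1=|q|^2/2i$.

If $q_0\in L^1$, the limits $H^\pm=\lim_{x\to\pm\infty}H(x,0)$ exist. Call the data *generic* if
$$H^+\ne\|H^+\|\sigma_3\qquad\text{and}\qquad H^-\ne-\|H^-\|\sigma_3 .$$
For given $q_0$, this excludes at most two directions of $H(0,0)$.

**Theorem 7.1.** *Consider a solution with $\tilde q\in\mathcal X$, $q_0\in L^1$ and generic data. Let $t>0$, and suppose that $H(0,s)\ne0$ for $0\le s\le t$.*

*(i) If $N=1$, then*
$$\int_{\mathbb R}|q(x,t)|^2dx=\int_{\mathbb R}|q_0|^2dx+4\int_0^t\|H(0,s)\|\,ds .$$
*The higher integrals are conserved: for $j\ge2$, the improper integral of $\varrho_j[q(t)]-\varrho_j[q_0]$ over $\mathbb R$ vanishes.*

*(ii) If $N\ge2$, there are constants $c,C>0$ such that, for all large $X$,*
$$cX^{\frac{N-1}{N+1}}\le\int_{-X}^X|q(x,t)|^2dx\le CX^{\frac{N-1}{N+1}} .$$

*Proof.* The undeformed fluxes vanish at infinity, so $\tilde q$ conserves all the integrals.

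**Step 1: the Jost solutions.** For $\operatorname{Im}\lambda\ge0$, let $\psi_\pm(x,0)$ be the Jost solutions for $q_0$, normalized by
$$e^{-i\lambda x}\psi_+\to e_2\quad(x\to+\infty),\qquad e^{i\lambda x}\psi_-\to e_1\quad(x\to-\infty).$$
They are continuous in $\lambda$. Extend them to all times by $\psi_\pm(x,t)=\Psi(x,t)\psi_\pm(0,0)$. Then
$$\psi_\pm(x,t)=W(x,t)\tilde E(x,t)\psi_\pm(x,0),\qquad\tilde E=\tilde\Psi(x,t)\tilde\Psi(x,0)^{-1}.\tag{7.1}$$
Since $\tilde q\in\mathcal X$, the matrix $\tilde E$ is bounded for $x\in\mathbb R$ and $|\lambda|\le1$. It tends to $e^{t\omega A}$ as $|x|\to\infty$.

Every nonzero solution of $\psi_x=U\psi$ satisfies $|\partial_x\log|\psi||\le\operatorname{Im}\lambda$. So $e^{\pm x\operatorname{Im}\lambda}|\psi_\pm|$ is non-decreasing in $\pm x$. In particular $|\psi_\pm(x,0)|\le e^{\mp x\operatorname{Im}\lambda}$.

**Step 2: growth at $x=0$.** We claim that on the ray $\lambda=ye^{i\pi/2N}$,
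$$\liminf_{y\to0^+}\,y^N\log|\psi_\pm(0,t)|\ge\tau(t).\tag{7.2}$$
On this ray, $V+G=y^{-N}H+O(y^{1-N})$ at $x=0$. For $\psi=\psi_\pm(0,s)$ put
$$\nu=\frac{\langle H\psi,\psi\rangle}{\|H\|\,|\psi|^2}\in[-1,1].$$
Since $H^2=\|H\|^2\mathbf 1$, differentiation in $s$ gives
$$\nu'=2y^{-N}\|H\|(1-\nu^2)+O(y^{1-N}),\qquad(\log|\psi|)'=y^{-N}\|H\|\,\nu+O(y^{1-N}).$$

At $\lambda=0$ and $s=0$, the quantities $\langle H\psi,\psi\rangle$, $\|H\|$ and $|\psi|$ are independent of $x$. Hence, as $y\to0$, $\nu(0)$ tends to $H^+_{22}/\|H^+\|$ for $\psi_+$ and to $H^-_{11}/\|H^-\|$ for $\psi_-$. By genericity both limits exceed $-1$.

Fix any small $\delta>0$. For small $y$, the first equation shows that $\nu$ reaches $1-\delta$ within a time $O(y^N)$ and never falls below it again. The second equation then gives (7.2).

**Step 3: proof of (i).** By Lemma 6.1, $q\in\mathcal X$. By (6.2), $\alpha$ has limits $\alpha_\pm\in[-\tau,\tau]$ as $x\to\pm\infty$.

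For non-real $\lambda$, the off-diagonal entries $w$ of $W$ are bounded and satisfy $w_x=\mp2i\lambda w+o(1)$ as $|x|\to\infty$. So they tend to zero. The functions $W(x,t,\cdot)$ form a normal family in $z=1/\lambda$. Every limit point as $x\to\pm\infty$ is diagonal, has determinant one and exponential type, and equals $\mathbf 1$ at $z=0$. Its diagonal entries have no zeros and are therefore exponentials. It follows that
$$W\to\exp(i\alpha_\pm\sigma_3/\lambda)\qquad(x\to\pm\infty).\tag{7.3}$$

Take $\lambda=iy$ with $y\le1$. The monotonicity in Step 1, together with (7.1) and (7.3), gives
$$|\psi_\pm(0,t)|\le Ce^{\mp\alpha_\pm/y}.$$
Comparison with (7.2) forces $\alpha_\pm=\mp\tau$. Integrating (6.2) gives the mass law.

Since $W$ maps formal solutions for $\tilde q$ to formal solutions for $q$,
$$q\mathcal R-\tilde q\tilde{\mathcal R}=\partial_x\log\big(W_{11}+W_{12}\tilde{\mathcal R}\big).$$
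By (7.3), the logarithm tends coefficientwise to $i\alpha_\pm/\lambda$. So only the first integral changes.

**Step 4: proof of (ii).** The upper bound follows from (6.2) and (6.3). For the lower bound put
$$m=X^{N/(N+1)},\qquad y_0=KX^{-1/(N+1)},\qquad K\ge1,$$
and let $\lambda=ye^{i\pi/2N}$ with $y_0\le y\le2y_0$. By (6.3) and (7.1),
$$|\psi_\pm(\pm X,t)|\le C\exp\Big(\frac{Cm}K-Km\sin\frac\pi{2N}\Big).$$
Fix $K$ so that this is at most $1$ for all large $X$.

By (7.2), $|\psi_\pm(0,t)|\ge e^{\tau/(2y^N)}$ for large $X$. The Wronskian $\det(\psi_-,\psi_+)$ is independent of $(x,t)$ and has modulus at most $1$. The unit vectors $v_\pm=\psi_\pm(0,t)/|\psi_\pm(0,t)|$ therefore satisfy
$$|F(\pm X)v_\pm|\le1,\qquad d:=|\det(v_-,v_+)|\le e^{-\tau m/(2K)^N},$$
where $F$ is the matrix in the proof of Lemma 6.1. After a change of phase, $|v_+-v_-|\le2d$.

Let $\Lambda=e^{X\operatorname{Im}\lambda}$, and let $u\in SU(2)$ have first column $v_+$. The matrices $F(\pm X)u$ have determinant one. Their first columns have length at most $1+2d\Lambda$, and their second columns have length at most $\Lambda$. Hence the transfer matrix $T=F(X)F(-X)^{-1}$ satisfies $|T_{11}|\le2\Lambda(1+2d\Lambda)$.

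Consider the entire function $f(\lambda)=e^{2i\lambda X}T_{11}(\lambda)$. It is bounded by $1$ in the upper half-plane. On our segment, for large $X$,
$$|f|\le2\Lambda^{-1}+4d\le e^{-c_1m},$$
with $c_1>0$ independent of $X$.

Let $h$ be the harmonic measure of the segment $\{ye^{i\pi/2N}:1\le y\le2\}$ in the upper half-plane slit along it. Hopf's lemma at infinity gives $h(iY)\ge c_2/Y$ for large $Y$. By the two-constants theorem, for large $Y$,
$$\log|f(iY)|\le-c_1m\,h(iY/y_0)\le-\frac{c_1c_2\,m\,y_0}Y .$$
On the other hand, the Neumann series for $T$ gives
$$f(iY)=1-\frac1{2Y}\int_{-X}^X|q|^2dx+o(Y^{-1}).$$
Letting $Y\to\infty$, we obtain
$$\int_{-X}^X|q|^2dx\ge2c_1c_2\,m\,y_0=2c_1c_2K\,X^{\frac{N-1}{N+1}}.\qquad∎$$

For $\omega=\lambda^2$, $\tilde q=0$ and constant $\eta=\eta_1/\lambda$, the profiles $q(\cdot,t)$ are rescaled rogue waves of infinite order. The normalization of [17] corresponds to $\tau=2$, and part (i) returns their value $\|q\|_{L^2}^2=8$.

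## 8 Discussion

Both methods used in [1] enter the solution. Tu's series shows that dressing preserves the form of the hierarchy, and the AKS factorization separates the undeformed flow from the pole. In the range (5.1), the deformation creates neither blow-up nor additional non-uniqueness. It does change the behaviour at infinity. For $N\ge2$, generic solutions of the deformed AKNS flows leave $L^2$ at once, so a theory confined to rapidly decaying fields cannot describe them.

Several questions remain open.

- Condition (5.1) is used only in the first inequality of (5.4), and we do not know whether it is sharp. Outside this range, Theorem 4.2 still gives all global solutions, but the problem with prescribed $G|_{x=0}$ is solved only locally in time.
- Except for the AKNS flows with $N=1$, our uniqueness statement is expressed through the undeformed part. A criterion in terms of the growth of $q$ alone would be desirable.
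- We have not determined the analogue of Theorem 7.1 for the DNLS family.
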